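\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\Iw}{(I$_{\rm w}$)}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\title{\bf Central Extensions for Almost Inner Actions\\ of Arbitrary Lie Algebras}
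\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Buchholz and Grundling showed that an almost inner action of an abelian Lie algebra on a primitive C*--algebra determines a central extension, provided the pseudo--resolvents lie in the domain of the derivations. We remove both restrictions. For every real Lie algebra $X$, the generators of an almost inner action represent a central extension of $X$ on canonical dense domains, and the class of the extension depends only on the action. If $X$ has countable dimension, every class occurs. The theorem extends to derivations with a weakly dense domain under a single norm inequality, without which it is false. For locally finite $X$ we also determine when the relations of the resolvent algebra hold, in a non--abelian form: this happens exactly when the generators exponentiate, and then $[X,X]$ acts by inner derivations.
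\end{abstract}

\section{Introduction and Framework}

Infinitesimal symmetries of a quantum system act on the observables by derivations. The operators implementing them represent, as a rule, only a central extension of the symmetry algebra, such as the Heisenberg or the Virasoro algebra. Is this extension already encoded in the algebra of observables and the derivations? Buchholz and Grundling \cite{BG} proposed to study this question under the following assumptions.

\medskip\noindent
\textbf{(I)} \ $X$ is a real Lie algebra of arbitrary dimension, $\cA$ is a primitive unital C*--algebra, $\cA_0\subset\cA$ is a norm dense unital *--subalgebra, and $f\mapsto\delta_f$ is an injective Lie homomorphism from $X$ into the *--derivations of $\cA_0$.

\medskip
The action is \emph{ergodic} if only the scalars are annihilated by all $\delta_f$. A \emph{pseudo--resolvent} is a function $R:\RR\setminus\{0\}\to\cA$ with $R(\lambda)-R(\mu)=i(\mu-\lambda)R(\lambda)R(\mu)$ and $R(\lambda)^*=R(-\lambda)$. It has an analytic continuation to $\CC\setminus i\RR$. The trivial solution $R=0$ is always excluded, as it tacitly is in \cite{BG}.

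\medskip\noindent
\textbf{(II)} \ The action is \emph{almost inner}: for each $f\in X$ there is a pseudo--resolvent $R(\cdot,f)$ with
\begin{equation}\label{ai}
R(\lambda,f)\,\delta_f(a)\,R(\lambda,f)=i\,[a,R(\lambda,f)],\qquad a\in\cA_0 .
\end{equation}

\noindent
\textbf{(III)} \ These pseudo--resolvents satisfy $R(\zeta,f)\in\cA_0$ for all $\zeta\in\CC\setminus i\RR$.

\medskip
In a faithful irreducible representation one has $R(\lambda,f)=(i\lambda+G_f)^{-1}$ with selfadjoint generators $G_f$. The main theorem of \cite{BG} concerns abelian $X$ and assumes all three conditions. It provides a skew--symmetric form $\sigma$ on $X$ such that, after constants have been added to the generators, the pseudo--resolvents satisfy the relations of the resolvent algebra \cite{BGres} over $(X,\sigma)$. Condition (III) is what supplies common domains for the generators. The non--abelian case is posed as a problem in \cite[Sect.~4]{BG}, where it is pointed out that (III) is then too strong and that norm density may have to be relaxed as well.

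We solve this problem. Conditions (I) and (II) alone imply, for every Lie algebra $X$, that the generators can be normalized so that
\begin{equation}\label{cr}
G_{f+cg}=G_f+c\,G_g,\qquad [G_f,G_g]=i\big(\sigma(f,g)-G_{[f,g]}\big),\qquad f,g\in X,\ c\in\RR,
\end{equation}
on dense invariant domains. Here $\sigma$ is a real $2$--cocycle whose class in $H^2(X,\RR)$ depends only on $\cA$ and $\delta$ (Theorem~\ref{main}). In fact we prove this with (I) replaced by two weaker conditions.

\medskip\noindent
\textbf{\Iw} \ As in (I), but $\cA_0$ is only required to act irreducibly in some faithful representation of $\cA$.

\medskip\noindent
\textbf{(N)} \ For each $f\in X$ there are $a\in\cA_0$ and $\lambda>0$ with $\|a-i\lambda R(\lambda,f)\,a\|<\|a\|$.

\medskip
Since $\|(1-i\lambda R(\lambda,f))R(1,f)\|\le1/\lambda$, condition (N) holds whenever the $R(1,f)$ lie in the norm closure of $\cA_0$. \emph{It is therefore automatic under (I), and also under (III).} It holds as well if $\cA_0$ contains a non--zero compact operator in the given representation. This brings in, for instance, the positive energy representations of the Virasoro algebra. Without (N), one and the same action can be implemented with different central extensions (Proposition~\ref{amb}).

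Our second result identifies the role of (III). Let $X$ be \emph{locally finite}, i.e.\ let all its finitely generated subalgebras be finite dimensional. This covers all abelian and all finite dimensional Lie algebras. Under (I) and (II), condition (III) can be achieved by enlarging $\cA_0$ if and only if the generators exponentiate. In that case the $G_{[f,g]}$ are bounded, and the relations of \cite{BG} hold with $\sigma(f,g)$ replaced by $\sigma(f,g)-G_{[f,g]}\in\cA$ (Theorem~\ref{res}). This leads to a classification of the finite dimensional pairs $(X,\sigma)$ compatible with (III) (Corollary~\ref{class}). By contrast, (I) and (II) are compatible with every pair of countable dimension (Theorem~\ref{all}).

Several of our tools have a long history. The smooth functional calculus in the domain of a closed derivation goes back to Bratteli--Robinson \cite{BR} and Powers \cite{Po}. For algebras containing the compact operators, such a calculus yields finite rank operators in the domain, and from them a symmetric operator implementing the derivation, cf.\ \cite{BR}. In our setting the finite rank operators are replaced by a smooth version of Pedersen's ideal \cite[Sect.~5.6]{Pe}, whose elements resemble the smoothing operators of \cite{NSZ}. The passage from resolvent invariant domains to group representations follows J{\o}rgensen and Moore \cite{JM} and Merigon \cite{Me}. For the affine group, integrability was characterized by resolvent relations in \cite{Sch}.

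Section 2 constructs the domains and Section 3 the central extension. Section 4 treats the resolvent relations. Section 5 contains the realization theorem and examples showing which hypotheses are needed.

\section{Ideals and domains}

In Sections 2 to 4 we assume \Iw, (II) and (N). We take $\cA\subset B(\cH)$ with $\cA_0$ irreducible, and write $\cB$ for the norm closure of $\cA_0$. The first two lemmas are essentially contained in \cite[Sect.~2]{BG}.

\begin{Lemma}\label{gen}
For $f\in X$ there is a selfadjoint operator $G_f$ with $R(\lambda,f)=(i\lambda+G_f)^{-1}$. For $a,b\in B(\cH)$ and $R=R(\lambda,f)$, the equation $RbR=i[a,R]$ holds if and only if $a$ preserves $\dom G_f$ and $i[G_f,a]=b$ on this domain. In particular, it determines $b$.
\end{Lemma}
\begin{proof}
The equation can be written as
\begin{equation}\label{move}
aR=R\,(a-ibR).
\end{equation}
Hence \eqref{ai} shows that $\ker R$ is stable under $\cA_0$. As $R\ne0$, this kernel vanishes, and as $R$ is normal, its range is dense. The operator $G_f=R^{-1}-i\lambda$ is independent of $\lambda$ and selfadjoint by the two defining relations of a pseudo--resolvent. The remaining assertion restates \eqref{move}.
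\end{proof}

\begin{Lemma}\label{schur}
A symmetric operator $K$ which commutes with $\cA_0$ on a dense $\cA_0$--stable domain is a real constant there.
\end{Lemma}
\begin{proof}
For $\Phi,\Psi$ in the domain, the equation $\langle K\Phi,a\Psi\rangle=\langle\Phi,aK\Psi\rangle$ extends by weak continuity from $a\in\cA_0$ to $a\in B(\cH)$. Inserting rank one operators gives $\|\Phi\|^2K\Psi=\langle K\Phi,\Phi\rangle\Psi$.
\end{proof}

Equip $\cA_0$ with the seminorms $\|\delta_{f_1}\cdots\delta_{f_n}(a)\|$, where $n\ge0$ and $f_j\in X$. Relation \eqref{ai} passes to the limit along Cauchy nets $a_\nu$. By Lemma~\ref{gen} and induction on $n$, the limits of $\delta_{f_1}\cdots\delta_{f_n}(a_\nu)$ are therefore determined by the norm limit of $a_\nu$. So the completion of $\cA_0$ is a *--subalgebra $\cA_\infty\subset\cB$. The action $\delta$ extends to it by continuity, and \eqref{ai} remains valid.

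\begin{Lemma}\label{calc}
If $a=a^*\in\cA_\infty$ and $\varphi\in C_c^\infty(\RR)$, then $\varphi(a)\in\cA_\infty$.
\end{Lemma}
\begin{proof}
By the Leibniz rule each seminorm of $a^k$ grows at most exponentially in $k$. So the series for $e^{ita}$ converges in $\cA_\infty$, locally uniformly in $t$. Iterating the formula
$\delta_f(e^{ita})=i\int_0^te^{isa}\delta_f(a)e^{i(t-s)a}\,ds$
shows that each seminorm of $e^{ita}$ grows at most polynomially in $t$. Hence the Fourier integral representing $\varphi(a)$ converges in $\cA_\infty$.
\end{proof}

Let $\cI$ be a closed ideal of $\cB$. A \emph{cutoff} for $\cI$ is an element $\varphi(a)$, where $a=a^*\in\cA_\infty$ and $\varphi\in C_c^\infty(\RR)$ is a real function whose support is disjoint from the spectrum of the image of $a$ in $\cB/\cI$. (This spectrum is empty if $\cI=\cB$.) Cutoffs belong to $\cI\cap\cA_\infty$. Let $\cJ(\cI)$ be the two--sided ideal of $\cA_\infty$ which they generate algebraically. It increases with $\cI$.

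\begin{Lemma}\label{cut}
For every cutoff $e$ there is a cutoff $u$ with $e=ue$. The ideal $\cJ(\cI)$ is spanned by products of two of its elements, and it is norm dense in $\cI$.
\end{Lemma}
\begin{proof}
If $e=\varphi(a)$, take $u=\chi(a)$ with an admissible function $\chi$ equal to $1$ on the support of $\varphi$. The assertion on products follows. Given $b=b^*\in\cI$ and $\varepsilon>0$, choose $a=a^*\in\cA_0$ with $\|a-b\|\le\varepsilon$. The spectrum of $a$ in $\cB/\cI$ lies in $[-\varepsilon,\varepsilon]$. So there is an admissible $\varphi$ with $\|\varphi(a)-a\|\le2\varepsilon$, and then $\|\varphi(a)-b\|\le3\varepsilon$.
\end{proof}

We now attach an ideal to each generator. Put $E_\lambda(f)=i\lambda R(\lambda,f)$ and
$$
\cI_f=\{b\in\cB:\ \lim_{\lambda\to\infty}\|(1-E_\lambda(f))\,b\|=0\}.
$$

\begin{Lemma}\label{ideal}
$\cI_f$ is a closed two--sided ideal of $\cB$. Condition (N) for $f$ is equivalent to $\cI_f\ne\{0\}$.
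\end{Lemma}
\begin{proof}
We omit $f$ from $E_\lambda(f)$. Since $|1-E_\lambda|^2=G_f^2(\lambda^2+G_f^2)^{-1}$, the norms $\|(1-E_\lambda)b\|$ decrease, as $\lambda\to\infty$, to a seminorm $p(b)\le\|b\|$ on $\cB$. By \eqref{ai} we have $\|[E_\mu,a]\|\le\|\delta_f(a)\|/\mu$ for $a\in\cA_0$, so $\|[E_\mu,a]\|\to0$ for all $a\in\cB$. Moreover $\|E_\lambda(1-E_\mu)\|\le\lambda/\mu$. For $a,b\in\cB$ and fixed $\lambda$ this gives
$$
p(ab)=\lim_{\mu\to\infty}\|(1-E_\lambda)\,a\,(1-E_\mu)\,b\|\le\|(1-E_\lambda)a\|\;p(b).
$$
Thus $p$ is submultiplicative. Also
$$
p(b)^2=\lim_{\lambda\to\infty}\|(1-E_\lambda)bb^*(1-E_\lambda)^*\|\le p(bb^*)\le p(b)\,p(b^*),
$$
whence $p(b^*)=p(b)$ and $p(bb^*)=p(b)^2$. So $p$ is a C*--seminorm with kernel $\cI_f$. Since a C*--algebra has only one C*--norm, this kernel is non--zero if and only if $p(a)<\|a\|$ for some $a\in\cB$, and by continuity one can take $a\in\cA_0$.
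\end{proof}

The next lemma is the substitute for condition (III). It shows that cutoffs regularize the generators exactly, although they were obtained by mere norm approximation.

\begin{Lemma}\label{key}
Let $f\in X$.
\begin{itemize}
\item[(i)] $\cJ(\cI_f)\subset R(1,f)\,\cA$. Thus $e\cH\subset\dom G_f$ and $G_fe\in\cA$ for $e\in\cJ(\cI_f)$.
\item[(ii)] If $b\in\cB$ and $b\cH\subset\dom G_f$, then $b\in\cI_f$.
\item[(iii)] Every other pseudo--resolvent satisfying \eqref{ai} for $f$ also satisfies (N), and it gives the same ideal $\cI_f$.
\end{itemize}
\end{Lemma}
\begin{proof}
(i) The right ideal $R(\lambda,f)\cA$ does not depend on $\lambda$, and by \eqref{move} it is stable under left multiplication by $\cA_\infty$. So it suffices to treat a cutoff $e$. Choose a cutoff $u$ with $e=ue$, write $R=R(\lambda,f)$ and $E=i\lambda R$, and put
$$
w=(1-E)\,u,\qquad w'=(1-E)\big(u-i\delta_f(u)R\big).
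$$
Then $(1-w)e=Ee$, and $wR=Rw'$ by \eqref{move}. Since $u\in\cI_f$ and $\|R\|\le1/\lambda$, both $w$ and $w'$ have norm less than $1$ for large $\lambda$. Therefore
$$
e=i\lambda\,(1-w)^{-1}R\,e=i\lambda\,R\,(1-w')^{-1}e\in R\,\cA .
$$

(ii) The operator $G_fb$ is bounded by the closed graph theorem, and $(1-E_\lambda(f))b=R(\lambda,f)G_fb$.

(iii) Let $R'$, $G_f'$, $\cI_f'$ belong to the other pseudo--resolvent, and let $e\ne0$ be a cutoff for $\cI_f$. For $a\in\cA_0$ part (i) gives $\delta_f(eae)=i(G_fe)ae-iea(G_fe)^*$. Hence
$$
R'\big((G_fe)\,a\,e-e\,a\,(G_fe)^*\big)R'=[eae,R'].
$$
Both sides are weakly continuous in $a$. By Lemma~\ref{gen}, $eae$ therefore preserves $\dom G_f'$ for every $a\in B(\cH)$. Pick $\Psi\in\dom G'_f$ with $e\Psi\neq0$. The vectors $eae\Psi$ exhaust $e\cH$, so $e\in\cI_f'$ by the argument for (ii). Lemma~\ref{cut} gives $\cI_f\subset\cI_f'$. Thus $R'$ satisfies (N), and the opposite inclusion follows by symmetry.
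\end{proof}

For a finite non--empty set $F\subset X$ define
$$
\cI_F=\bigcap_{f\in F}\cI_f,\qquad \cD_F=\operatorname{span}\ \cJ(\cI_F)\,\cH .
$$

\begin{Proposition}\label{domain}
The space $\cD_F$ is dense and $\cA_\infty$--stable. For every $h$ in the Lie algebra $Y$ generated by $F$, it is contained in $\dom G_h$ and stable under $G_h$. It depends only on $Y$, and not on the choice of pseudo--resolvents.
\end{Proposition}
\begin{proof}
Since $\cB$ is irreducible, each of its non--zero ideals acts non--degenerately on $\cH$. So a finite product of non--zero ideals is non--zero. Hence $\cI_F\ne\{0\}$, and $\cD_F$ is dense by Lemma~\ref{cut}. It is clearly $\cA_\infty$--stable.

Let $Z=\{h\in X:\cI_F\subset\cI_h\}$. For $h\in Z$ we have $\cD_F\subset\dom G_h$ by Lemma~\ref{key}(i). For $a,b\in\cJ(\cI_F)$ and $\Psi\in\cH$,
$$
G_h\,ab\,\Psi=a\,G_hb\,\Psi-i\delta_h(a)\,b\,\Psi\in\cD_F .
$$
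So $G_h\cD_F\subset\cD_F$ by Lemma~\ref{cut}.

We claim that $Z$ is a Lie subalgebra. Let $f,g\in Z$. Consider either $h=f+cg$ and $T=G_f+cG_g$, or $h=[f,g]$ and $T=i[G_f,G_g]$. In both cases $T$ is symmetric on $\cD_F$ and satisfies $i[T,a]=\delta_h(a)$ there for $a\in\cA_0$, because $\delta$ is a Lie homomorphism. The dense subspace $\cD'=\cD_{F\cup\{h\}}\subset\cD_F$ lies in $\dom G_h$, and $T-G_h$ is a constant $s$ on it by Lemma~\ref{schur}. Now let $e\in\cJ(\cI_F)$. The operator $(T-s)e$ is everywhere defined and has closed graph, so it is bounded. It agrees with $G_he$ on $\cD'$. As $G_h$ is closed, $e\cH\subset\dom G_h$, and so $e\in\cI_h$ by Lemma~\ref{key}(ii). Hence $h\in Z$.

It follows that $Y\subset Z$ and $\cI_F=\bigcap_{h\in Y}\cI_h$. The last assertion now follows from Lemma~\ref{key}(iii).
\end{proof}

From now on we write $\cD_Y$ for this domain.

\section{Cohomology}

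Subtracting a real constant $s$ from $G_f$ replaces $R(\lambda,f)$ by $R(\lambda+is,f)\in\cA$. This preserves \eqref{ai}, the domains $\cD_Y$ and the C*--algebra generated by the pseudo--resolvents. We call the generators \emph{normalized} if $G_{f+cg}=G_f+cG_g$ on all vectors on which the three operators are defined.

\begin{Lemma}\label{lin}
The generators can be normalized by subtracting real constants.
\end{Lemma}
\begin{proof}
Fix a Hamel basis $(h_\iota)$ of $X$. For $f=\sum c_\iota h_\iota$, the operator $G_f-\sum c_\iota G_{h_\iota}$ is densely defined by Proposition~\ref{domain}. By Lemma~\ref{schur} it is a real constant $s(f)$. Replace $G_f$ by $G_f-s(f)$. Then the symmetric operator $G_{f+cg}-G_f-cG_g$ vanishes on a dense subspace $\cD_Y$, and hence wherever it is defined.
\end{proof}

We can now state the main result.

\begin{Theorem}\label{main}
Let $X$ be any real Lie algebra. Assume (I) and (II) or, more generally, \Iw, (II) and (N), and normalize the generators.
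\begin{itemize}
\item[(i)] There is a real $2$--cocycle $\sigma$ on $X$ with the following property. For each finitely generated subalgebra $Y\subset X$, the dense subspace $\cD_Y$ is stable under $\cA_0$ and under all $G_f$, $f\in Y$, and the relations \eqref{cr} hold on it for $f,g\in Y$.
\item[(ii)] The class $[\sigma]\in H^2(X,\RR)$ depends neither on the pseudo--resolvents nor on the faithful representation in which $\cA_0$ is irreducible.
\end{itemize}
\end{Theorem}
\begin{proof}
(i) The natural domain of $G_{[f,g]}-i[G_f,G_g]$ is $\cA_0$--stable by Lemma~\ref{gen}, and it contains $\cD_Y$ whenever $f,g\in Y$. On it the operator is symmetric and commutes with $\cA_0$. So it is a real constant $\sigma(f,g)$. Antisymmetry is clear. Bilinearity follows from the normalization, and the equation
$$
\sigma([f,g],h)+\sigma([g,h],f)+\sigma([h,f],g)=0
$$
follows from the Jacobi identity for $G_f,G_g,G_h$. Both are checked on $\cD_Y$, with $Y$ generated by the three elements involved.

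(ii) Let $G_f'$ be a second normalized family. By Proposition~\ref{domain} it has the same domains $\cD_Y$. By Lemma~\ref{schur}, $G_f'-G_f$ is a constant $s(f)$ wherever it is defined. The function $s$ is linear, and \eqref{cr} gives $\sigma'(f,g)=\sigma(f,g)+s([f,g])$. So the classes agree.

The ideals $\cI_F$ and their cutoffs are defined without reference to $\cH$. If $e$ is a cutoff for $\cI_f$, then $G_fe$ is the unique element $b\in\cA$ with $R(1,f)(ie+b)=e$, so it is independent of the representation as well. For a non--zero cutoff $e$ for $\cI_{\{f,g\}}$ we have
$$
G_{f+cg}\,e=G_fe+c\,G_ge,\qquad
(G_fe)^*(G_ge)-(G_ge)^*(G_fe)=i\sigma(f,g)\,e^2-i\,e\,(G_{[f,g]}e).
$$
These are identities in $\cA$. They show that the normalization and $\sigma$ are the same in every representation of the stated kind.
\end{proof}

\noindent\textbf{Remarks:} (1) The proof shows that \eqref{cr} holds on every vector on which its terms are defined. So neither the normalization nor $\sigma$ changes if $\delta$ is extended to a larger algebra on which \eqref{ai} holds.

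(2) For finitely generated $X$, condition (N) is necessary for part (i), up to adjoining finite rank operators. Indeed, suppose \eqref{cr} holds on a dense subspace $\cD$ stable under $\cA_0$ and the generators. Add the operators $|\Phi\rangle\langle\Psi|$, $\Phi,\Psi\in\cD$, to $\cA_0$ and the compact operators to $\cA$. Then $\delta_f=i[G_f,\cdot\,]$ extends the action, and (N) holds because $E_\lambda(f)\to1$ strongly.

\section{Resolvent relations}

The generators are now assumed to be normalized. Let $X_\sigma=X\oplus\RR$ be the central extension with bracket $[(f,s),(g,t)]=([f,g],\sigma(f,g))$, and define $Y_\sigma$ likewise for subalgebras $Y$. For $x=(f,s)$ put $G_x=G_f-s$ and $R(\lambda,x)=R(\lambda+is,f)$. Then \eqref{cr} says that $x\mapsto iG_x$ represents $Y_\sigma$ on $\cD_Y$. We abbreviate
$$
C(f,g)=\sigma(f,g)-G_{[f,g]},\qquad R_f=R(\lambda,f),\qquad R_g=R(\mu,g).
$$
The following relations, in which $c\neq0$ and, in the second one, $\lambda+\mu\ne0$, reduce to those of \cite{BG} when $X$ is abelian:
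\begin{align}
&[R_f,R_g]=i\,R_fR_g\,C(f,g)\,R_gR_f,\label{r1}\\
&R(\lambda+\mu,f+g)\big(R_f+R_g+i\,R_f\,C(f,g)\,R_fR_g\big)=R_fR_g,\label{r2}\\
&c\,R(c\lambda,cf)=R(\lambda,f),\label{r3}\\
&\delta_f(R_g)=R_g\,C(f,g)\,R_g.\label{r4}
\end{align}

\begin{Proposition}\label{rel}
Let $X$ be arbitrary and assume (III). Then \eqref{r1}--\eqref{r4} hold on $\cD_Y$ whenever $f,g\in Y$. Any other generators for the action differ from the $G_f$ by constants. If $\delta$ is ergodic, the center of $X_\sigma$ is $0\oplus\RR$.
\end{Proposition}
\begin{proof}
The resolvents preserve $\cD_Y$. On this domain $i[G_f,R_g]=-iR_g[G_f,G_g]R_g$, which is \eqref{r4}. Inserting it into \eqref{ai} gives \eqref{r1}. Relations \eqref{r2} and \eqref{r3} follow from
$$
\big(i(\lambda+\mu)+G_{f+g}\big)R_fR_g=R_g+R_f+[G_g,R_f]R_g,\qquad (ic\lambda+G_{cf})R_f=c .
$$
Being stable under $R(\pm1,f)$, the space $\cD_Y$ is a core for $G_f$. Any other generator differs from $G_f$ by a constant on $\cD_Y$, and hence as a selfadjoint operator. Finally, let $\delta$ be ergodic and $(g,t)$ central. Then $C(f,g)=0$ for all $f$, so $R_g$ is a scalar by \eqref{r4}. Thus $\delta_g=0$ and $g=0$.
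\end{proof}

We say that the generators \emph{exponentiate} on a finite dimensional subalgebra $Y$ if the simply connected Lie group with Lie algebra $Y_\sigma$ has a continuous unitary representation $U$ with $U(\exp x)=e^{iG_x}$ for all $x\in Y_\sigma$. The proof of the next lemma follows the method of \cite{JM,Me}.

\begin{Lemma}\label{int}
If (III) holds, the generators exponentiate on every finite dimensional subalgebra $Y$.
\end{Lemma}
\begin{proof}
Put $\fg=Y_\sigma$. Define $\Gamma:\cD_Y\to\operatorname{Hom}_\RR(\fg,\cH)$ by $(\Gamma\Psi)(y)=G_y\Psi$, and let $\cD^1$ be the domain of its closure. Fix $x\in\fg$ and define a bounded operator $M$ on $\operatorname{Hom}_\RR(\fg,\cH)$ by $(M\Xi)(y)=\Xi([x,y])$. It commutes with $G_x$, acting pointwise. The commutation relations read $\Gamma G_x=(G_x+iM)\Gamma$. Since the resolvents preserve $\cD_Y$, we get for fixed $t$ and large $n$
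$$
\Gamma\,(1-itG_x/n)^{-n}=\big(1-it(G_x+iM)/n\big)^{-n}\,\Gamma .
$$
Let $n\to\infty$ and pass to the closure of $\Gamma$. It follows that $V(x)=e^{iG_x}$ preserves $\cD^1$ and that $G_yV(x)\Psi=V(x)G_{e^{-\ad x}y}\Psi$ for $\Psi\in\cD^1$. Duhamel's formula then gives
$$
V(x+y)\Psi-V(x)\Psi=i\int_0^1V\big((1-s)(x+y)\big)\,V(sx)\,G_{e^{-s\ad x}y}\,\Psi\,ds .
$$
Hence $V$ is strongly continuous, and the differential of $x\mapsto V(x)\Psi$ is $y\mapsto iV(x)G_{\Lambda(x)y}\Psi$. Here $\Lambda(x)=\int_0^1e^{-s\ad x}ds$ is the left trivialized differential of $\exp$.

For small $x,y$ define $z(t)$ by $\exp z(t)=\exp x\,\exp ty$. Then $\Lambda(z(t))z'(t)=y$, so $V(z(t))V(-ty)\Psi$ has vanishing derivative. Thus $V(z(1))=V(x)V(y)$, and this local representation extends to the simply connected group.
\end{proof}

The converse rests on the following rigidity property of unitary representations.

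\begin{Lemma}\label{rigid}
Let $U$ be a continuous unitary representation of a connected finite dimensional Lie group with Lie algebra $\fg$. Write $U(\exp tx)=e^{itG_x}$ and assume $G_x\ne0$ for $x\ne0$. If all maps $\gamma\mapsto U(\gamma)(i\lambda+G_x)^{-1}U(\gamma)^*$ are norm continuous, then $G_z$ is bounded for every $z\in[\fg,\fg]$.
\end{Lemma}
\begin{proof}
Fix a norm on $\fg$. For $x\in\fg$ let $\fn(x)$ be the ideal generated by $x$, and put $R=(i+G_x)^{-1}$. We first show that
\begin{equation}\label{cont}
\|(U(\exp y)-1)R\|\to0\qquad\text{as }y\to0\text{ in }\fn(x).
\end{equation}
Let $\varepsilon>0$ and $\lambda=1/\varepsilon$, so that $\|(1-E_\lambda(x))R\|\le\varepsilon$, where $E_\lambda(x)=i\lambda(i\lambda+G_x)^{-1}$. By analyticity, the elements $\Ad(\gamma)x$ with $\gamma$ in any neighborhood of the identity span $\fn(x)$. So $\fn(x)$ has a basis $x_1,\dots,x_m$ with $\|E_\lambda(x_j)-E_\lambda(x)\|\le\varepsilon$. Then $\|R-E_\lambda(x_j)R\|\le2\varepsilon$, whence
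$$
\|(U(\exp tx_j)-1)R\|\le4\varepsilon+\lambda|t|.
$$
For small $y\in\fn(x)$ write $\exp y=\exp t_1x_1\cdots\exp t_mx_m$, where $t_j\to0$ as $y\to0$. The upper limit in \eqref{cont} is then at most $4m\varepsilon$. As $m$ does not depend on $\varepsilon$, this proves \eqref{cont}. We draw three conclusions.

\smallskip
(A) \emph{The group $e^{t\ad x}$, $t\in\RR$, is bounded on $\fn(x)$.} Otherwise there are $z\in\fn(x)$ and $t_n$ such that $r_n=|e^{t_n\ad x}z|\to\infty$ and $y_n=r_n^{-1}e^{t_n\ad x}z\to y\ne0$. Since $R$ commutes with $U(\exp t_nx)$,
$$
\|(U(\exp sy_n)-1)R\|=\|(U(\exp(sz/r_n))-1)R\|\to0,\qquad s\in\RR .
$$
As $R$ has dense range, $G_y=0$, a contradiction.

\smallskip
(B) \emph{There is a constant $\kappa$ such that for every unit vector $\Psi$ with $\|G_x\Psi\|\le1$ there is a vector $\Psi'$ with $\|\Psi-\Psi'\|\le1/2$ and $\|G_z\Psi'\|\le\kappa|z|$ for all $z\in\fn(x)$.} Indeed, $\Psi=R\Phi$ with $\|\Phi\|\le\sqrt2$. By \eqref{cont} we can take $\Psi'=\int\rho(\gamma)U(\gamma)\Psi\,d\gamma$, where $\rho$ is a fixed smooth probability density with small support on the analytic subgroup belonging to $\fn(x)$.

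\smallskip
(C) \emph{If $z\in\fn(x)$ commutes with $x$, then the points $(0,r)$ in the joint spectrum of $(G_x,G_z)$ form a bounded set.} Let $P$ be the spectral projection of the unit disc about such a point, and apply (B) to a unit vector in its range. This gives $(|r|-1)/2\le\|G_zP\Psi'\|\le\kappa|z|$.

\smallskip
The elements with bounded generator form an $\Ad$--invariant subspace, hence an ideal, of $\fg$. Let $\fh$ be a Cartan subalgebra, with generalized root space decomposition $\fg_\CC=\fh_\CC\oplus\bigoplus_{\alpha\ne0}\fg_\alpha$. It suffices to show that this ideal contains $[\fh,\fh]$ and the real and imaginary parts of all elements of the $\fg_\alpha$.

Let $x,y\in\fh$ and $z=[x,y]\in\fn(x)\cap\fn(y)$. As $\fh$ is nilpotent, (A) forces $[x,z]=[y,z]=0$. Conjugation by $U(\exp ty)$ shows that the joint spectrum of $(G_x,G_z)$ is invariant under the shears $(q,r)\mapsto(q-tr,r)$. If it contains $(q,r)$ with $r\ne0$, it thus contains $(0,r)$. By (C), $G_z$ is bounded.

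If $x\in\fh$ and $\alpha(x)\ne0$, then $\fg_\alpha\subset\fn(x)_\CC$. By (A), $\ad x$ acts on $\fg_\alpha$ as an imaginary scalar $i\beta(x)$, and by linearity this holds for all $x\in\fh$. For $0\ne u+iv\in\fg_\alpha$ we therefore have
$$
[x,u]=-\beta(x)\,v,\qquad [x,v]=\beta(x)\,u,\qquad x\in\fh .
$$
The element $w=[u,v]$ commutes with $\fh$ and so lies in $\fh$. We have $v,w\in\fn(u)$ and $[u,w]=\beta(w)v$. Applying (A) to $e^{t\ad u}v$ leaves two cases: $w=0$, or $\beta(w)<0$.

If $w=0$, the joint spectrum of $(G_u,G_v)$ is rotation invariant, so it is bounded by (C). Otherwise rescale $u+iv$ so that $\beta(w)=-1$. Then $u,v,w$ is a standard basis of $\mathfrak{su}(2)$. Suppose the projection $P_j$ onto the isotypic component of spin $j$ is non--zero. Its range contains a unit eigenvector $\Psi$ of $G_u$ with eigenvalue $0$ or $1/2$. Applying (B) with $x=u$ gives
$$
\tfrac14\,j(j+1)\le\sum_{z=u,v,w}\|G_zP_j\Psi'\|^2\le\kappa^2\big(|u|^2+|v|^2+|w|^2\big).
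$$
So only finitely many spins occur, and $G_u$, $G_v$ are bounded.
\end{proof}

\begin{Theorem}\label{res}
Let $X$ be locally finite and assume (I) and (II). For normalized generators the following statements are equivalent.
\begin{itemize}
\item[(a)] The action extends to a *--algebra $\cA_1$, $\cA_0\subset\cA_1\subset\cA$, on which (II) and (III) hold with the given pseudo--resolvents.
\item[(b)] The generators exponentiate on every finite dimensional subalgebra.
\item[(c)] All $C(f,g)$ belong to $\cA$, and \eqref{r1} holds.
\end{itemize}
In this case \eqref{r1}--\eqref{r4} are identities in $\cA$, the last one for the extended action, and $[X,X]$ acts by inner derivations. Under \Iw, (II) and (N), statements (a) and (c) are still equivalent, and they imply (b) and the same conclusions.
\end{Theorem}
\begin{proof}
Lemma~\ref{int}, applied to $\cA_1$, shows that (a) implies (b).

Assume (b), together with either (I) or (a). Let $f,g$ lie in a finite dimensional subalgebra $Y$, and put $\fg=Y_\sigma$. For $x=(h,s)\in\fg$ and $a\in\cA_0$, respectively $a\in\cA_1$, we have $\|e^{iG_x}ae^{-iG_x}-a\|\le\|\delta_h(a)\|$. So $\Ad U$ is pointwise norm continuous on the norm closure of this algebra, which contains the resolvents. As $\delta$ is injective, $G_x\ne0$ for $x\ne0$. By Lemma~\ref{rigid}, $G_z$ is bounded for $z\in[\fg,\fg]$, and then $G_z=R(1,z)^{-1}-i\in\cA$. In particular $C(f,g)\in\cA$. Regard $f,g$ as elements of $\fg$ and put $z(t)=e^{t\ad f}g-g\in[\fg,\fg]$. Then
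$$
e^{itG_f}R_g\,e^{-itG_f}=(i\mu+G_g+G_{z(t)})^{-1}.
$$
This function has the norm derivative $R_gC(f,g)R_g$ at $t=0$. So $R_g$ preserves $\dom G_f$ and $i[G_f,R_g]=R_gC(f,g)R_g$. By Lemma~\ref{gen} this is \eqref{r1}, and (c) follows.

Assume (c). By \eqref{cr}, $z\mapsto G_z$ is a linear map from $[X_\sigma,X_\sigma]$ into $\cA$. Let $\cA_1$ be the *--algebra generated by $\cA_0$, these $G_z$ and all $R(\zeta,y)$, $y\in X_\sigma$. By analytic continuation of \eqref{r1} and Lemma~\ref{gen}, $R(\zeta,y)$ preserves $\dom G_x$ for $x\in X_\sigma$, and
\begin{equation}\label{d1}
i[G_x,R(\zeta,y)]=-R(\zeta,y)\,G_{[x,y]}\,R(\zeta,y).
\end{equation}
If an invertible operator $a$ satisfies the conditions of Lemma~\ref{gen}, then $a^{-1}R=R(a-ibR)^{-1}$ for large $\lambda$. So $a^{-1}$ satisfies them too, with $-a^{-1}ba^{-1}$ in place of $b$. Taking $a=R(1,z)$ gives, on $\dom G_x$,
\begin{equation}\label{d2}
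i[G_x,G_z]=G_{[x,z]},\qquad z\in[X_\sigma,X_\sigma].
\end{equation}
Thus $\delta_x=i[G_x,\cdot\,]$ defines *--derivations of $\cA_1$ which are linear in $x$ and satisfy \eqref{ai}. The relation $[\delta_x,\delta_{x'}]=\delta_{[x,x']}$ need only be checked on generators. It holds on $\cA_0$ by assumption, and on the $G_z$ by \eqref{d2} and the Jacobi identity. For $R=R(\zeta,y)$, equations \eqref{d1} and \eqref{d2} give
$$
[\delta_x,\delta_{x'}](R)=-R\big(G_{[x,[x',y]]}-G_{[x',[x,y]]}\big)R=\delta_{[x,x']}(R).
$$
This proves (a). Relations \eqref{r1}--\eqref{r4} now follow from Proposition~\ref{rel} by continuity.
\end{proof}

For abelian $X$ satisfying (III), Proposition~\ref{rel} and Theorem~\ref{res} contain the main theorem of \cite{BG}. It is remarked there that (III) can hold only for special Lie algebras. In finite dimensions we can say exactly which.

\begin{Corollary}\label{class}
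Let $X$ be finite dimensional and let $\sigma$ be a real $2$--cocycle. There is an action of $X$ with class $[\sigma]$ satisfying (I), (II) and (III) if and only if $[X_\sigma,X_\sigma]$ carries a scalar product invariant under $\ad X_\sigma$.
\end{Corollary}
\begin{proof}
Put $\fg=X_\sigma$. Given such an action, $z\mapsto\|G_z\|$ is an $\Ad$--invariant norm on $[\fg,\fg]$ by Theorem~\ref{res}. Averaging over its compact isometry group yields an invariant scalar product.

Conversely, if such a scalar product exists, it extends to the ideal $\fa=[\fg,\fg]+\RR(0,1)$. So $\fa$ is the direct sum of a compact semisimple Lie algebra and its center $\mathfrak z$. In the simply connected group of $\fg$, the corresponding normal subgroup is closed and simply connected. Choose a basis $(\xi_j)$ of $\mathfrak z^*$ with $\xi_j((0,1))=-1$. Let $\rho$ be the tensor product of $\bigoplus_je^{i\xi_j}$ with a faithful finite dimensional unitary representation of the compact factor, and let $U$ be induced from $\rho$.

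Then $G_{(0,1)}=-1$. For $z\in\fa$, the operator $iG_z$ is multiplication by the bounded function $\gamma\mapsto d\rho(\Ad(\gamma)^{-1}z)$, which is non--zero if $z\ne0$. For $x\notin\fa$ we also have $G_x\ne0$, since $\exp tx$ moves the quotient group. Let $\cA_0$ be the algebra of bounded operators which are norm smooth under $\Ad U$, let $\delta$ be the derived action, and let $\cA$ be the norm closure of $\cA_0$. It contains the compact operators, so it is primitive. If $\delta_f=0$, then $G_f$ is a constant $s$, so $G_{(f,s)}=0$ and $f=0$. Finally $U(\gamma)G_xU(\gamma)^*=G_x+G_{\Ad(\gamma)x-x}$, and the last term is bounded and norm smooth in $\gamma$. Hence all resolvents lie in $\cA_0$.
\end{proof}

\section{Examples and counterexamples}

We first show that (I) and (II) impose no restriction of this kind. The proof uses two classical devices: rapidly growing moments define a positive functional, cf.\ \cite{Bo}, and a symmetric operator can be extended by extending its inverse, cf.\ \cite{Ca}.

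\begin{Theorem}\label{all}
Let $X\ne\{0\}$ have finite or countable dimension, and let $\sigma$ be any real $2$--cocycle. Then there is an ergodic action of $X$ with class $[\sigma]$, satisfying (I) and (II), on the algebra $K(\cH)+\CC1$, where $K(\cH)$ denotes the compact operators on a separable Hilbert space.
\end{Theorem}
\begin{proof}
Let $W$ be the unital *--algebra generated by selfadjoint symbols $q_f$, linear in $f\in X$, subject to $[q_f,q_g]=i(\sigma(f,g)-q_{[f,g]})$. Give the $j$th element of a basis of $X$ the weight $j$, and let $X_d$ be spanned by the basis elements and iterated brackets of total weight less than $d$. These finite dimensional spaces exhaust $X$, and $[X_d,X_{d'}]\subset X_{d+d'-1}$. Choose a basis adapted to this filtration, and give its members in $X_d\setminus X_{d-1}$ the degree $d$.

By the Poincar\'e--Birkhoff--Witt theorem, the symmetrized monomials in the corresponding symbols form a basis of $W$ consisting of selfadjoint elements. Those of total degree at most $n$ span a finite dimensional space $W_n$, and the associated graded algebra is a commutative polynomial algebra. Write $p^{(n)}$ for the polynomial representing $p\in W_n$ modulo $W_{n-1}$. Let $\mathbb E$ be the expectation under which the variables are independent standard Gaussians.

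We define a hermitian functional $\omega$ on $W$. On a symmetrized monomial $p$ of degree $2n$ put $\omega(p)=t_n\,\mathbb E\,p^{(2n)}$, and put $\omega(p)=0$ in odd degrees. Here $t_0=1$, and the numbers $t_N>0$ are chosen inductively. Suppose $\langle p,p'\rangle=\omega(p^*p')$ is positive definite on $W_{N-1}$. For $p\in W_N$,
\begin{equation}\label{dist}
\inf_{p'\in W_{N-1}}\langle p+p',p+p'\rangle=t_N\,\mathbb E\,|p^{(N)}|^2+Q_N(p^{(N)}),
\end{equation}
where the hermitian form $Q_N$ does not depend on $t_N$. So the scalar product is positive definite on $W_N$ if $t_N$ is large.

Put $\cH_n=W_n\ominus W_{n-1}$. Let $S^f$ be left multiplication by $q_f$, with blocks $S^f_{m,n}:\cH_n\to\cH_m$, and fix a norm on $X$. We require in addition that
\begin{equation}\label{grow}
\|S^f_{N,n}\,p\|\ge2^N\Big(1+\sum_{m<N}\|S^f_{m,n}\|\Big)\|p\|,\qquad p\in\cH_n,
\end{equation}
whenever $1\le d\le N$, $n=N-d$, and $f\in X_d$ satisfies $|f|\le N$ and $\operatorname{dist}(f,X_{d-1})\ge1/N$. The right side involves $\omega$ only in degrees below $2N$, so it does not depend on $t_N$. The square of the left side is \eqref{dist} evaluated at $q_fp$. Since a polynomial algebra has no zero divisors, compactness shows that \eqref{grow} holds for large $t_N$. This completes the induction. Let $\cH$ be the completion of $W$. The operators $S^f$ are symmetric on $W$.

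Fix $f\in X_d\setminus X_{d-1}$ and drop it from the notation. Then \eqref{grow} holds with $N=n+d$ for all $n\ge n_0$, for some $n_0\ge1$. Let $T_n$ be the left inverse of $S_{n+d,n}$ which vanishes on the orthogonal complement of the range of $S_{n+d,n}$. Put
$$
S^+=\sum_{n\ge n_0}S_{n+d,n},\qquad T=\sum_{n\ge n_0}T_n,\qquad L=\sum_{n\ge n_0}\ \sum_{m<n+d}S_{m,n}T_n .
$$
By \eqref{grow}, $T$ is compact and $\|L\|\le1/2$. If $p\in W$ is orthogonal to $W_{n_0-1}$, then $p=TS^+p$ and $Sp=(1+L)S^+p$, so
$$
p=T(1+L)^{-1}Sp .
$$
As $W_{n_0-1}$ is finite dimensional, the domain of the closure $\overline S$, with its graph norm, embeds compactly into $\cH$.

Choose a real $s$ which is not an eigenvalue of $\overline S$. By compactness $\overline S-s$ is bounded below in norm, so its range is closed. Let $P$ be the projection onto this range and $K=(\overline S-s)^{-1}P$. Then $K$ is compact and $PK$ is selfadjoint. The compact selfadjoint operator $K'=K+K^*-PK$ agrees with $K$ on $P\cH$. It thus has dense range and is injective. Hence $G_f=s+K'^{-1}$ is a selfadjoint extension of $S^f$ with compact resolvent. Put $G_0=0$.

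Let $\cA_0$ be spanned by $1$ and the operators $|p\rangle\langle p'|$ with $p,p'\in W$, and put $\delta_f=i[G_f,\cdot\,]$. The relations \eqref{cr} hold on $W$, so $\delta$ is a Lie homomorphism, and (II) holds by Lemma~\ref{gen}. If $f\ne0$ and $\delta_f$ annihilates a finite rank operator in $\cA_0$, then the range of that operator is a finite dimensional subspace of $W$ stable under $q_f$. It is zero because $q_f$ raises degrees. So $\delta$ is injective and ergodic. By Remark~(1) in Section 3, its cocycle is $\sigma$.
\end{proof}

\noindent\textbf{Remark:} Take $X=\RR^2$ and $\sigma\ne0$. Generators satisfying the Weyl relations have spectrum $\RR$, whereas all elements of $K(\cH)+\CC1$ have countable spectrum. So the conditions of Theorem~\ref{res} fail here for every choice of pseudo--resolvents. Thus the resolvent relations, unlike the central extension, do not follow from (I) and (II). Taking $\sigma=0$ shows that ergodicity alone does not make $\sigma$ non--degenerate.

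\medskip
Next we show that (N) cannot be omitted when the domain is only weakly dense.

\begin{Proposition}\label{amb}
There is an action of $X=\RR^2$ satisfying \Iw\ with the following property. For every skew--symmetric form $\sigma$ on $X$ there are pseudo--resolvents satisfying (II) whose generators obey the Weyl relations $e^{iG_f}e^{iG_g}=e^{-i\sigma(f,g)/2}e^{iG_{f+g}}$.
\end{Proposition}
\begin{proof}
Identify $L^2(\RR^2/\mathbb Z^2)$ with $L^2(Q)$, $Q=(0,1)^2$. Let $\cH$ be the symmetric Fock space over it, with Weyl operators satisfying $W(\xi)W(\eta)=e^{-i\operatorname{Im}\langle\xi,\eta\rangle/2}W(\xi+\eta)$. Let $\tau_f$ be the translation of the torus by $f$, and $U_0(f)$ its second quantization. For compact $O\subset Q$ let $\cM(O)$ be the von Neumann algebra generated by the $W(\xi)$ with $\xi$ supported in $O$.

Put $\cA=B(\cH)$. Let $\cA_0$ consist of the operators which lie in some $\cM(O)$ and are norm smooth under $\Ad U_0$, and let $\delta$ be the derived action. Averaging over small translations shows that every $W(\xi)$ with compact support in $Q$ is a strong limit of elements of $\cA_0$. So $\cA_0$ is irreducible. If $\delta_f=0$, then $\Ad U_0(tf)$ is trivial for all $t$, so $f=0$. Hence \Iw\ holds.

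Let $\ell:\RR^2\to\CC$ be real linear, let $u$ be its restriction to $Q$, and let $\mathbf 1$ be the constant function. Put
$$
U_\ell(f)=W(u)\,U_0(f)\,W(-\ell(f)\mathbf 1)\,W(u)^* .
$$
Since $\tau_f\mathbf 1=\mathbf 1$, these unitaries satisfy the Weyl relations for $\sigma(f,g)=\operatorname{Im}\big(\overline{\ell(f)}\,\ell(g)\big)$. Every skew--symmetric form arises in this way. Up to a phase, $U_\ell(f)$ equals $W(v_f)U_0(f)$, where $v_f=u-\tau_fu-\ell(f)\mathbf 1$ vanishes on $Q\cap(Q+f)$. If $f$ is so small that $O+f\subset Q$, then $W(v_f)$ commutes with $\cM(O+f)$, and so $\Ad U_\ell(f)=\Ad U_0(f)$ on $\cM(O)$. Thus, for every $\ell$ and every $f$, the generator of $t\mapsto U_\ell(tf)$ implements $\delta_f$. Its resolvent satisfies \eqref{ai} by Lemma~\ref{gen}.
\end{proof}

Finally, the boundedness of $C(f,g)$ in Theorem~\ref{res} does not extend to arbitrary $X$.

\begin{Proposition}\label{pdo}
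There is an action satisfying (I), (II) and (III) for which some $G_{[f,g]}$ is unbounded.
\end{Proposition}
\begin{proof}
Let $\mathcal P$ be the algebra of pseudo--differential operators of order $0$ and type $(1,0)$ on the circle. With $D=(1-\partial_\theta^2)^{1/2}$ put
$$
K_1=D^{3/4},\qquad K_2=D^{1/4}(2+\cos\theta)D^{1/4},\qquad K_3=i[K_1,K_2].
$$
The operator $K_3$ has leading symbol $-\frac34\operatorname{sgn}(\xi)|\xi|^{1/4}\sin\theta$, so it is unbounded. Let $\widehat X$ be the real span of $K_1,K_2,K_3$ and the selfadjoint elements of $\mathcal P$. Counting orders shows that commutators of elements of $\widehat X$ with $K_3$ or with $\mathcal P$ lie in $\mathcal P$. So $\widehat X$ is a Lie algebra under $i[\cdot,\cdot]$. Its elements are symmetric of order less than $1$, hence essentially selfadjoint on $C^\infty$. Let $\cA_0$ be generated by $\mathcal P$ and their resolvents, and let $\cA$ be its norm closure.

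If $K\in\widehat X$ involves $K_1$ or $K_2$, it is elliptic of positive order, and its resolvents lie in $\mathcal P$. Otherwise $[\widehat X,K]\subset\mathcal P$. Then $e^{itK_1}Ke^{-itK_1}-K$ is bounded and norm smooth in $t$, so each resolvent $R$ of $K$ preserves $C^\infty=\bigcap_n\dom K_1^n$. On this space $[K',R]=-R[K',K]R\in\cA_0$ for $K'\in\widehat X$. Hence $X=\widehat X/\RR1$ acts on $\cA_0$ by commutators. Since $\mathcal P$ is irreducible, (I), (II) and (III) hold.
\end{proof}

\section{Concluding remarks}

The central extension is thus an invariant of every almost inner action with norm dense domain, whatever the Lie algebra. Condition (III) concerns a different property, namely integrability, and in combination with norm density it is very restrictive. By Theorem~\ref{res} and Corollary~\ref{class}, generators satisfying (I) and (II) never exponentiate on a subalgebra isomorphic to $\mathfrak{sl}(2,\RR)$. Unitary representations of the Poincar\'e group or the conformal group therefore require domains that are only weakly dense, as Buchholz and Grundling suspected. They are covered by Theorem~\ref{main} through condition (N).

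Two questions are not settled here. For Lie algebras which are not locally finite we have the consequences of (III) given in Proposition~\ref{rel} and Lemma~\ref{int}, but no converse, and Proposition~\ref{pdo} shows that one would have to allow unbounded $C(f,g)$. For Lie algebras of uncountable dimension we have not determined which classes $[\sigma]$ occur.

\end{document}
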